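# Decay of arbitrary optical pulses in fibers with random dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cubic nonlinear Schrödinger equation (NLSE) is considered for a fiber whose dispersion is a periodic map with nonzero mean plus white noise. It is proved that every pulse with finite $H^1$ norm disperses: the integral of its squared power, averaged over the noise and over the fiber length, tends to zero. The pulse energy, the noise strength and the map strength are arbitrary. The result covers conventional solitons, their bound states and dispersion-managed solitons, and it excludes statistically stationary pulses. Neither a mean field closure nor integrability is used. The proof rests on a virial functional whose weight adapts to the solution so as to avoid the regions of high power.

## 1. Introduction

A soliton in an optical fiber relies on a balance between dispersion and nonlinearity. In a real fiber the dispersion fluctuates, and the soliton radiates. For long transmission lines it matters whether this loss can stop, so that some localized pulse survives indefinitely.

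Abdullaev, Navotny and Baizakov [1] studied this loss by the mean field method. For a fundamental soliton they obtained a $z^{-1/4}$ decay of the amplitude, close to the prediction of soliton perturbation theory (see also [2]). They extended the method to dispersion-managed (DM) solitons, whose disintegration had been seen in variational models [3,4]. Their closure is intended for weak noise $\sigma$ and distances $z\ll\sigma^{-2}$, and they describe the analysis of DM solitons in fluctuating media as an open problem. Chertkov, Gabitov and Moeser [5] concluded that white dispersion noise eventually destroys all pulses, both in uniform and in managed fibers. Their evidence was asymptotic for weak and strong noise, and numerical in between.

Rigorous work has established well-posedness [6–8]. Decay was proved in [9] for small data, zero mean dispersion and nonlinearities $|u|^{p-1}u$ with $p>7$. Small-data asymptotics are also known for deterministic maps [10] and for noise in the nonlinear coefficient [11]. We know of no earlier theorem on the fate of large pulses in the cubic equation with random dispersion.

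Here we prove the conclusion of [5] in the sense of averages over the fiber length. This extends the decay predicted in [1] to all pulses, all noise strengths, all maps with nonzero mean and unlimited distances. The theorem gives no rate of decay.

We follow the scheme of compactness and almost monotonicity introduced by Martel and Merle [12]. We also use the interaction Morawetz identity [13,14]. The adaptive weight is a smooth version of the sup-convolution and linear tilt from the theory of viscosity solutions [15]. The limit modulo translations is in the spirit of [16].

Section 2 contains the model, the theorem and the estimates that replace the mean field closure. Section 3 shows that a rare fluctuation splits a pulse irreversibly, and deduces the theorem. Section 4 lists what has been obtained and what remains open.

## 2. Exact averaging and virial approach

The mean field method factorizes the average of $|u|^2u$, which is unjustified once the radiation is comparable with the pulse. We average functionals of the field instead. The governing equation is

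$$iu_z+\tfrac12\,[d(z)+\sigma W'(z)]\,u_{tt}+g(z)|u|^2u=0,\qquad u(0)=u_0. \tag{1}$$

Here $W$ is a standard Brownian motion, and $d,g$ are real bounded measurable functions with a common period. The uniform fiber is $d=g=1$. The noise is understood in the Stratonovich sense. That is, with $T_r=e^{ir\partial_t^2/2}$ and $s(z)=\int_0^zd+\sigma W(z)$,

$$u(z)=T_{s(z)}f(z),\qquad f(z)=u_0+i\int_0^z g\,T_{-s}(|u|^2u)\,dz'. \tag{2}$$

**Theorem.** *Let $\sigma>0$ and let $d$ have nonzero mean. For every $u_0\in H^1(\mathbb R)$,*

$$\lim_{Z\to\infty}\frac1Z\int_0^Z\mathbb E\int|u(z,t)|^4\,dt\,dz=0. \tag{3}$$

By rescaling and complex conjugation we may assume that the period and the mean of $d$ both equal 1. Fix $M$, and put $X=\{v:\|v\|_2^2\le M\}$ and $X^1=X\cap H^1$. Constants in $\lesssim$ depend only on $M,\sigma,\|d\|_\infty,\|g\|_\infty$. For a field $v$ we write

$$\rho=|v|^2,\quad j=\operatorname{Im}\bar vv_t,\quad S(v)=\|v\|_\infty^2,\quad K(v)=1+\|v_t\|_2,$$

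and $D=-i\partial_t$. On $X^1$ we have $\|\rho v\|_2\lesssim S\lesssim K$. The Strichartz estimate [17] reads

$$\int S(T_rv)^2dr\lesssim\|v\|_2^4. \tag{4}$$

**Lemma 1.** *Almost surely, (2) has a unique global solution in $C_zL^2\cap L^4_{z,\rm loc}L^\infty$ for each $u_0\in X$, and $u_0\mapsto u(1)$ is weakly continuous on $X$. The energy $\int\rho$ is conserved. For $u_0\in X^1$ the momentum $\int j$ is conserved, and*

$$\mathbb E\int_z^{z+1}S(u)^2\lesssim1,\qquad \mathbb E\sup_{[0,1]}K(u)^q\le C_qK(u_0)^q\quad(1\le q<\infty). \tag{5}$$

*Proof* (compare [6–8]). Let $\Lambda$ be the maximum of the occupation density of $s$ on $[0,1]$. For Brownian motion this variable has a Gaussian tail [18]. By Girsanov's theorem, $\Lambda$ therefore has all exponential moments.

By (4), $\|T_{s(z)}v\|_{L^4(0,1;L^\infty)}\lesssim\Lambda^{1/4}\|v\|_2$. Minkowski's inequality gives the corresponding bound for a source in $L^1L^2$. On an interval of length $\tau$,

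$$\||u|^2u\|_{L^1L^2}\le\tau^{1/2}\|u\|_{L^4L^\infty}^2\|u\|_{L^\infty L^2}.$$

So (2) is a contraction for $\tau=c/(1+\Lambda)$. The conservation laws follow by differentiating $f$, and iteration gives $\int_0^1S^2\lesssim(1+\Lambda)^2$. Gronwall's inequality gives $K(u(z))\le K(u_0)\exp(C\int_0^zS)$. This proves (5).

Now let $u_0^n\rightharpoonup u_0$. The $f_n$ are uniformly Hölder continuous in $L^2$, so along a subsequence $f_n(z)\rightharpoonup f(z)$ for all $z\in[0,1]$. If $v_n\rightharpoonup0$, local smoothing [17] gives $T_rv_n\to0$ in $L^2_{\rm loc}(dr\,dt)$. Since $\Lambda<\infty$, also $T_{s(z)}v_n\to0$ in $L^2_{\rm loc}(dz\,dt)$. Approximating $f_n-f$ by step functions of $z$, we get $u_n\to T_sf$ in $L^2_{\rm loc}$. The $u_n$ are bounded in $L^4L^\infty$, and hence in $L^6_{z,t}$. We may thus pass to the limit in (2) and use uniqueness. ∎

For a functional $F$ on $X^1$ put

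$$\mathcal LF(v)=\partial_rF(T_rv)|_{r=0},\qquad \mathcal N_rF(v)=F'(T_rv)\big[T_r(i|v|^2v)\big].$$

We call $F$ *regular* if $F$, its differential $F'$ and $\mathcal LF$ are continuous in $H^1$ and bounded by a power of $K$.

Let $\kappa(z,r)$ be Lipschitz in $z$, and smooth and exponentially decaying in $r$. We have $\int\kappa F(T_ru)dr=\int\kappa(z,r-s)F(T_rf)dr$, and $f$ is absolutely continuous in $H^1$. The scalar Itô formula gives, for regular $F$,

$$\frac d{dz}\mathbb E\!\int\!\kappa F(T_ru)dr=\mathbb E\!\int\!\Big[\big(\kappa_z-d\,\kappa_r+\tfrac{\sigma^2}2\kappa_{rr}\big)F(T_ru)+g\kappa\,\mathcal N_rF(u)\Big]dr. \tag{6}$$

The stochastic integral has mean zero by (5).

The next lemma takes the place of the Furutsu–Novikov formula. It shows that the noise removes one derivative $\mathcal L$.

**Lemma 2.** *Let $B$ be regular, with $|B(T_rv)|\le b(r,v)$ and $|\mathcal N_rB(v)|\le S(v)b(r,v)$. Put $\bar b(v)=(\int e^{-|r|}b^{4/3}dr)^{3/4}$. For $z\ge1$,*

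$$|\mathbb EB(u(z))|+|\mathbb E\mathcal LB(u(z))|\lesssim\mathbb E\bar b(u(z-1))+\int_0^1\tau^{-7/8}\,\mathbb E(S\bar b)(u(z-\tau))\,d\tau .$$

*Proof.* Let $\kappa(z',\cdot)$ be the Gaussian density of $s(z)-s(z')$. For both kernels $\kappa$ and $-\kappa_r$, the first term on the right of (6) vanishes. As $z'\to z$, the corresponding integrals tend to $B(u(z))$ and $\mathcal LB(u(z))$. Integrate (6) over $z-1<z'<z$. Then apply Hölder's inequality and the bound $\|e^{|r|}(\kappa+|\kappa_r|)\|_{L^4_r}\lesssim(z-z')^{-7/8}$. ∎

As a first application take $B=\int\rho^2$. We may use $b=C\|T_rv\|_6^3\le C\|T_rv\|_4^2S(T_rv)^{1/2}$. By (4),

$$\bar b\lesssim V^{1/2},\qquad V(v):=\int e^{-|r|}\|T_rv\|_4^4\,dr\lesssim1 .$$

Also $\partial_z\|u_t\|_2^2=2g\int\rho_tj=g\,\mathcal LB$. Lemma 2 and (5) yield

$$\mathbb EK(u(z))^2\lesssim K(u_0)^2+z, \tag{7}$$

$$\frac1Z\int_0^Z\mathbb E\|u\|_4^4\,dz\lesssim\frac1Z+\Big(\frac1Z\int_0^Z\mathbb EV(u)\,dz\Big)^{1/2}. \tag{8}$$

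We now introduce the virial functionals. For $\delta\ge1$ let $a_\delta(t)=(\delta^2+t^2)^{1/2}$, and put

$$\Pi(y;v)=\int a_\delta'(t-y)j(t)\,dt,\qquad J(v)=\int\mu(y;v)\Pi(y;v)\,dy .$$

Thus $\Pi$ is the momentum directed away from a cut at $y$. The density of cuts $\mu\ge0$ may depend on $v$. The local conservation laws of the free flow give

$$\mathcal L\int a_\delta(t-y)\rho\,dt=\Pi,\qquad\mathcal L\Pi=\int a_\delta''(t-y)|v_t|^2dt-\tfrac14\int a_\delta''''(t-y)\rho\,dt. \tag{9}$$

The last term is $O(\delta^{-3})$.

Let $k$ be the probability density proportional to $\operatorname{sech}(r/(1+\sigma^2))$. From now on $\kappa(z,r)=k(r+\int_0^z(d-1))$. The shift is bounded and vanishes at integer $z$. We allow $J$ to depend on $z$ through its parameters. Integrating by parts in (6), we get

$$\frac d{dz}\mathbb E\int\kappa J(T_ru)dr=\mathbb E\int(\tilde\kappa\,\mathcal LJ+\kappa\,\partial_zJ)(T_ru)\,dr+g\,\mathbb E\mathcal R(u), \tag{10}$$

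where

$$\tilde\kappa=\kappa-\tfrac{\sigma^2}2\kappa_r\in[\tfrac12\kappa,\tfrac32\kappa],\qquad \mathcal R=\int\kappa\,\mathcal N_rJ\,dr .$$

The nonlinear term $\mathcal R$ is governed by the weight $w=a_\delta''*\mu$. Below, $\hat\mu(p)=\int e^{-ipy}\mu\,dy$.

**Lemma 3.** *Let $J$ and $\hat\mu(p;\cdot)$ be regular, with bounds polynomial in $p$. Suppose that, for some $\gamma>0$ and $1/\delta\le\lambda\le1$:*

*(i) on Schwartz fields, $a_\delta*\mu$ is the variational derivative of a functional $\Phi$ of $\rho$ alone;*

*(ii) $|\hat\mu|\lesssim1$, $\ |\mathcal L\hat\mu|\lesssim(\lambda+|p|)K$, and $|\mathcal N_r\hat\mu|\lesssim|r|(\lambda+|p|)KS$;*

*(iii) $Y(v):=\big(\int e^{-|r|}\big\|w(\cdot\,;v)|T_rv|^2\big\|_\infty^2dr\big)^{1/2}\lesssim\gamma+\lambda K(v)/\delta$.*

*Then*

$$\int_0^1|\mathbb E\mathcal R|\,dz\lesssim\frac{K(u_0)^3}\delta,\qquad\int_n^{n+1}|\mathbb E\mathcal R|\,dz\lesssim\gamma+\frac\lambda\delta\big(K(u_0)^2+n\big)^{1/2}\quad(n\ge1).$$

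*If the parameters depend on $z$, one takes the maxima of $1/\delta$, $\gamma$ and $\lambda/\delta$ over the interval.*

*Proof.* First let $v$ be Schwartz. By (i) and (9), $J=\mathcal L\Phi$, so $\mathcal R=-\int\kappa_r\mathcal N_r\Phi\,dr$. The operator $\mathcal N_r$ annihilates $\int\rho$ and $\int t\rho$. Expanding $w=(a_\delta*\mu)''$ in a Fourier integral therefore gives

$$\mathcal R(v)=-\frac1{2\pi}\iint\kappa_r\,\hat w(p;T_rv)\,Q\,dp\,dr,\qquad Q=-p^{-2}\mathcal N_r\!\int e^{ipt}\rho\,dt. \tag{11}$$

With $v_\pm=v(t\pm rp/2)$ we have $\int e^{ipt}|T_rv|^2=\int e^{ipt}v_+\bar v_-$. Hence

$$\mathcal N_r\!\int e^{ipt}\rho\,dt=i\int e^{ipt}(|v_+|^2-|v_-|^2)\,v_+\bar v_-\,dt. \tag{12}$$

Put $\Psi(t,\xi)=v(t+\xi)v(t-\xi)$, $\theta=rp^2/4$, $c=|rp|/2$, and

$$G(\xi,\xi')=\int e^{ipt}\,\Psi(t+rp/4,\xi)\,\bar\Psi(t-rp/4,\xi')\,dt .$$

This function is even in each variable, and (12) equals $i[e^{-i\theta}G(0,c)-e^{i\theta}G(c,0)]$. Since $\mathcal L\Psi=\frac i4(\partial_t^2+\partial_\xi^2)\Psi$,

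$$\mathcal LG=\tfrac i4(\partial_\xi^2-\partial_{\xi'}^2)G+pG_1,\qquad G_1=\tfrac14\int e^{ipt}(\Psi_t\bar\Psi-\Psi\bar\Psi_t)\,dt,$$

with the same arguments as in $G$. In particular $|G_1|\lesssim KS$.

Integrate this wave equation over the square $\Delta=\{|\xi|+|\xi'|\le c\}$, whose area is $r^2p^2/2$. The result is

$$G(c,0)-G(0,c)=-i\iint_\Delta(\mathcal LG-pG_1).$$

Consequently $Q=q_0+\mathcal Lq_1+O(r^2|p|KS)$, where

$$q_0=-\frac{\sin\theta}{p^2}\,[G(0,c)+G(c,0)],\qquad q_1=\frac{\cos\theta}{p^2}\iint_\Delta G .$$

Let $B_i$ be the integral (11) with $q_i$ in place of $Q$. We have $|q_i|\lesssim(1+r^2)S$ and $\int|\widehat{a_\delta''}|\,|p|^mdp\le C_m\delta^{-1-m}$. The product rule and (ii) give

$$\mathcal R=B_0+\mathcal LB_1+O(\lambda KS/\delta). \tag{13}$$

One integration by parts shows that $G$ is regular, with $|\mathcal LG|\lesssim(1+|p|)K^3$. So the $B_i$ are regular, (13) extends to $X^1$, and $|\mathcal R|\lesssim K^3/\delta$. With (5), this proves the first bound.

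For the second bound we estimate $B_i(T_{r'}v)$ and $\mathcal N_{r'}B_i(v)$. The difference $G^\flat=G-\int e^{ipt}\rho^2$ satisfies

$$|(G^\flat)'(v)[\phi]|\lesssim|r|(|p|+p^2)K(v)S(v)\|\phi\|_2. \tag{14}$$

To see this, shift $t$ in each of the four terms so that $\phi$ is not translated. This produces a phase $O(|r|p^2)$. Removing each remaining translation changes one factor $v$ by $O(|rp|K)$ in $L^2$, while the other two are bounded in $L^\infty$. Taking $\phi=v$ bounds $G^\flat$ itself.

In $B_i(T_{r'}v)$ make three replacements:

- $\hat w(p;T_{r+r'}v)$ by $\hat w(p;v)$;
- $G$ by $\int e^{ipt}|T_{r'}v|^4$;
- $\cos\theta$ by 1 and $p^{-2}\sin\theta$ by $r/4$.

By (ii) and (14), the total error is at most

$$e(r',v)=C(1+|r'|)\,\frac\lambda\delta\,K(v)S(T_{r'}v).$$

What remains is a bounded multiple of $\int w(t;v)|T_{r'}v|^4dt$.

In $\mathcal N_{r'}B_i(v)$, the term where the derivative falls on $\hat w$ is $O(S(v)e)$ by (ii). In the other term we make the same replacements, with $\phi=T_{r'}(i|v|^2v)$ and $\|\phi\|_2\lesssim S(v)$. The error is again $O(S(v)e)$, and what remains is $O(\int w|T_{r'}v|^3|\phi|)$.

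Thus Lemma 2 applies with $b(r',v)=C\|w|T_{r'}v|^2\|_\infty+Ce$. By (iii) and (4), $\bar b\lesssim\gamma+\lambda K/\delta$. Integrate over $z$ and use (5), (7), (13) and the Cauchy–Schwarz inequality. ∎

The simplest choice of $\mu$ controls the local bandwidth. For $v\in X$ define

$$\Theta_\delta(v)=\iint\frac{|(\partial_t-\partial_y)\,v(t)v(y)|^2}{(1+(t-y)^2/\delta^2)^{3/2}}\,dt\,dy,\qquad\bar\Theta_\delta(v)=\int e^{-|r|}\Theta_\delta(T_rv)\,dr,$$

with the value $+\infty$ allowed. Both are weakly lower semicontinuous and increase with $\delta$. By Plancherel's theorem the limit $\Theta_\infty$ is finite exactly on $X^1$, where

$$\Theta_\infty(T_rv)=\Theta_\infty(v)=2\Big(\|v\|_2^2\|v_t\|_2^2-\Big(\int j\Big)^2\Big). \tag{15}$$

**Lemma 4.** *For $u_0\in X^1$, the quantity $Z^{-1}\int_0^Z\mathbb E\bar\Theta_{\sqrt Z}(u)\,dz$ is bounded over the integers $Z\ge1$.*

*Proof.* Take $\mu=\rho$, $\Phi=\frac12\iint a_\delta(t-y)\rho(t)\rho(y)$ and $\gamma=\lambda=1/\delta$. Condition (ii) follows from $\mathcal L\rho=-j_t$ and (12). Condition (iii) follows from $w\lesssim1/\delta$ and (4). By (9),

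$$\mathcal LJ=\Theta_\delta/(2\delta)+O(\delta^{-3}),$$

which is the identity of [14]. Since $|J|\lesssim K$, equations (7), (10) and Lemma 3 give

$$\frac1\delta\int_0^Z\mathbb E\bar\Theta_\delta\,dz\le C(u_0)\big(Z^{1/2}+Z/\delta+Z^{3/2}/\delta^2\big).$$

Put $\delta=\sqrt Z$. ∎

So the total bandwidth may grow, but the relative bandwidth of neighboring parts of the field stays bounded on average. This will provide compactness in the next section.

## 3. Disintegration of a pulse in a fiber with random dispersion

We first show that the outward momentum of a pulse cannot be lost on average. The obstacle is self-focusing, which contributes a term of the type $-\int w|u|^4$ to (10). If the cuts are spread uniformly over a window of width $z$, this term may have size $1/z$, which is not integrable. We gain a power of $z$ by keeping the cuts away from concentrations of energy.

For $\zeta\ge1$ set

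$$\delta=\zeta^{9/10},\qquad\ell=\zeta^{99/100},\qquad\lambda=\zeta^{-4/5},\qquad A=2M+4 .$$

For $|\eta|\le1$ define

$$h(y)=\int[a_\delta(t-y)-a_\delta(t)]\rho\,dt,\qquad\Gamma_\eta(y)=\lambda[h(y)-Aa_\ell(y)+\eta y],$$

$$\pi_\eta=\frac{e^{\Gamma_\eta}}{\int e^{\Gamma_\eta}dy},\qquad\mu=\frac12\int_{-1}^1\pi_\eta\,d\eta .$$

Averages, variances and covariances with respect to $\pi_\eta$ are written $\langle\cdot\rangle$, Var and Cov. Since $\operatorname{sgn}(y)\Gamma_\eta'\le-\lambda$ for $|y|\ge\ell$,

$$\langle|y|\rangle\lesssim\ell. \tag{16}$$

Let $J_\zeta$ be the virial functional with this $\mu$, and let $\mathcal J_\zeta(v)=\int k(r)J_\zeta(T_rv)\,dr$.

**Lemma 5.** *For $u_0\in X^1$, $\zeta_0\ge1$ and every integer $n\ge0$,*

$$\mathbb E\mathcal J_{\zeta_0+n}(u(n))\ge\mathcal J_{\zeta_0}(u_0)-CK(u_0)^3\zeta_0^{-1/125}. \tag{17}$$

*Proof.* We use (10) with $\zeta=\zeta_0+z$.

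*Linear terms.* By (9), $\mathcal L\pi_\eta=\lambda(\Pi-\langle\Pi\rangle)\pi_\eta$. Hence $\mathcal LJ_\zeta=\mathcal D+O(\delta^{-3})$, where

$$\mathcal D=\frac12\int_{-1}^1\Big[\Big\langle\int a_\delta''(t-y)|v_t|^2dt\Big\rangle+\lambda\operatorname{Var}\Pi\Big]d\eta\ge0 .$$

Also

$$\partial_\zeta J_\zeta=\frac12\int_{-1}^1\big[\langle\partial_\zeta\Pi\rangle+\operatorname{Cov}(\Pi,\partial_\zeta\Gamma_\eta)\big]d\eta .$$

Direct differentiation gives $(\partial_\zeta a_\delta')^2\lesssim\delta\zeta^{-2}a_\delta''$ and $|\partial_y\partial_\zeta\Gamma_\eta|\lesssim\lambda/\zeta$. Therefore

$$|\partial_\zeta\Pi|\le\frac12\int a_\delta''|v_t|^2+\frac{C\delta}{\zeta^2},\qquad|\operatorname{Cov}(\Pi,\partial_\zeta\Gamma_\eta)|\le\frac\lambda2\operatorname{Var}\Pi+\frac{C\lambda}{\zeta^2}\operatorname{Var}y .$$

Now $\lambda\operatorname{Var}y=\partial_\eta\langle y\rangle$, whose integral over $\eta$ is $O(\ell)$ by (16). Thus $|\partial_\zeta J_\zeta|\le\mathcal D/2+C\ell/\zeta^2$, and

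$$\tilde\kappa\,\mathcal LJ_\zeta+\kappa\,\partial_\zeta J_\zeta\ge-C\kappa\,\zeta^{-101/100}. \tag{18}$$

*Conditions (i) and (ii) of Lemma 3.* Regularity follows from (16) and $|a_\delta(t-y)-a_\delta(t)|\le|y|$. Condition (i) holds with

$$\Phi=\int a_\delta\rho+\frac1{2\lambda}\int_{-1}^1\log\Big(\int e^{\Gamma_\eta}dy\Big)d\eta .$$

The formula for $\mathcal L\pi_\eta$ gives $|\mathcal L\hat\mu|\lesssim\lambda K$. Next, for a smooth bounded real $\varphi$ with bounded derivatives,

$$\varphi T_rv=T_r(\varphi v)+\int_0^rT_{r-r'}\big(\varphi'D-\tfrac i2\varphi''\big)T_{r'}v\,dr'. \tag{19}$$

Take $\varphi=a_\delta(\cdot-y)-a_\delta$. Then $\mathcal N_rh(y)=2\operatorname{Re}(\varphi T_rv,T_r(i\rho v))$. The first term in (19) contributes zero, so $|\mathcal N_rh(y)|\lesssim|r|KS$ uniformly in $y$. Hence $|\mathcal N_r\hat\mu|\lesssim|r|\lambda KS$, which completes (ii).

*Location of the cuts.* We claim that

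$$\mu\lesssim\ell^{-1},\qquad\int\mu\,(h'')^2dy\lesssim\ell^{-2}. \tag{20}$$

Since $h$ is convex, $\Gamma_\eta''\ge-b_0$ with $b_0=\lambda A/\ell$. Bound $\int e^{\Gamma_\eta}$ from below using the Taylor expansion at $y$. This gives

$$\pi_\eta(y)\le(b_0/2\pi)^{1/2}\exp\big(-\Gamma_\eta'(y)^2/2b_0\big).$$

As $\partial_\eta\Gamma_\eta'=\lambda$, the integral over $\eta$ is at most $b_0/\lambda=A/\ell$. This is the first claim.

For the second, let $F=h''$. It is positive if $v\ne0$, and $|F'|\le2F/\delta$. Integration by parts gives

$$\langle\Gamma_\eta''F\rangle=-\langle(\Gamma_\eta')^2F+\Gamma_\eta'F'\rangle\le\langle(F')^2/4F\rangle\le\delta^{-2}\langle F\rangle .$$

Thus $\langle F^2\rangle\le(A/\ell+1/(\lambda\delta^2))\langle F\rangle$. Since $\lambda\delta^2\ge\ell$, the claim follows by Cauchy–Schwarz.

*Condition (iii).* Choose a smooth $\chi$ with $0\le\chi\le1$, equal to 1 on $[0,1]$ and supported in $[-1,2]$. For $i\in\mathbb Z$ put

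$$\chi_i=\chi(t/\delta-i),\qquad m_i=\|\chi_iv\|_2^2,\qquad w_i=w(i\delta).$$

On the support of $\chi_i$, the weight $w$ is comparable with $w_i$, and $w_i\lesssim1/\ell$ by (20). We have

$$\sum_iw_im_i^2=\int\mu(y)\sum_ia_\delta''(i\delta-y)m_i^2\,dy,\qquad\sum_ia_\delta''(i\delta-y)m_i\lesssim h''(y).$$

Let $R\ge1$. If $|i\delta-y|\le R\delta$, then $m_i\lesssim\delta R^3h''(y)$. By the second bound in (20), these terms contribute $O(\delta R^3/\ell^2)$. By the first bound, the other terms contribute $O(R^{-2}/\ell)$. The choice $R=(\ell/\delta)^{1/5}$ gives

$$\Big(\sum_iw_i^2m_i^2\Big)^{1/2}\lesssim\ell^{-1}(\delta/\ell)^{1/5}=\zeta^{-126/125}=:\gamma .$$

Apply (19) with $\varphi=\chi_i$, and then (4) and Minkowski's inequality:

$$\Big(\int e^{-|r|}\|\chi_iT_rv\|_\infty^4dr\Big)^{1/4}\lesssim m_i^{1/2}+e_i,$$

$$e_i=\int e^{-|r|/4}\big(\|\chi_i'T_rv_t\|_2+\|\chi_i''T_rv\|_2\big)dr .$$

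Here $\sum e_i^2\lesssim K^2/\delta^2$, so $Y\lesssim\gamma+\ell^{-1}K^2/\delta^2$. Also $Y\lesssim1/\ell$ by (4). These two bounds give $Y\lesssim\gamma+K/(\ell\delta)$, which implies (iii).

Finally, integrate (10), using (18) and Lemma 3. The loss is at most a constant times

$$K(u_0)^3\zeta_0^{-9/10}+\int_{\zeta_0}^\infty\big(\zeta^{-101/100}+\zeta^{-126/125}+K(u_0)\zeta^{-6/5}\big)d\zeta .$$

This proves (17). ∎

A large fluctuation of the dispersion creates outward momentum. The amount does not depend on $\zeta$, although the probability does.

**Lemma 6.** *Let $0\ne u_0\in X^1$ and $\zeta\ge1$. With positive probability,*

$$K(u(1))\le K(u_0)+1\quad\text{and}\quad\mathcal J_\zeta(u(1))\ge\tfrac12(|D|u_0,u_0).$$

*Proof.* As $s\to+\infty$, the difference $T_sv-(2\pi is)^{-1/2}e^{it^2/2s}\hat v(t/s)$ tends to zero in $L^2$. Applied to $u_0$ and $Du_0$, this gives $\Pi(y;T_su_0)\to(|D|u_0,u_0)$ locally uniformly in $y$. The maps $v\mapsto\Pi(y;T_sv)$ are locally Lipschitz in $H^1$, uniformly in $y$ and $s$. By (16) and dominated convergence,

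$$\mathcal J_\zeta(T_sv)\to(|D|u_0,u_0)\quad\text{as }s\to+\infty\text{ and }v\to u_0\text{ in }H^1. \tag{21}$$

For each $s_0>1$, the event that $s(z)\ge s_0$ on $[1/s_0,1]$ has positive probability. The function $S(T_su_0)$ is bounded and tends to zero as $s\to\infty$. So on this event $\int_0^1S(T_{s(z)}u_0)dz$ is uniformly small when $s_0$ is large.

Put $x(z)=\|f(z)-u_0\|_{H^1}$. While $x\le1$, equation (2) gives

$$x(z)\lesssim K(u_0)\int_0^z\big[S(T_{s}u_0)+x^2\big]dz'.$$

By Gronwall's inequality, $x(1)$ is uniformly small too. Now use (21). ∎

It remains to extract a persistent pulse from a solution that fails to decay. Let $\mathbb G$ be the group of transformations

$$\alpha v(t)=e^{i(\theta+\xi t)}v(t-\tau),\qquad \theta\in\mathbb R/2\pi\mathbb Z,\quad \xi,\tau\in\mathbb R.$$

Its Haar measure $d\alpha=d\theta\,d\xi\,d\tau/(2\pi)^2$ is invariant under left and right shifts and under inversion. The map $\alpha\mapsto\alpha_s=T_s\alpha T_{-s}$ is a measure-preserving automorphism of $\mathbb G$. The solution with datum $\alpha u_0$ is $\alpha_{s(z)}u(z)$.

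**Lemma 7.** *Suppose that (3) fails for some $u_0\in X^1$. After a shift of the origin of $z$, there are $m>0$ and a solution $U$ with a random datum $U(0)\in X^1$, independent of the noise, such that*

$$\|U(0)\|_2^2\ge m,\qquad\int j=0,\qquad\mathbb E\|U_t(0)\|_2^2<\infty .$$

*Moreover, for every $\mathbb G$-invariant Borel function $F\ge0$ and every integer $n\ge0$,*

$$\mathbb EF(U(n))\le\mathbb EF(U(0)). \tag{22}$$

*Proof. Averaged laws.* For $z_0\in[0,1)$, let $\mathfrak p_Z$ be the average of the laws of $u(z_0+n)$ over $0\le n<Z$. By (8), the boundedness of $V$ and Lemma 4, there are $c_0,C_0>0$ such that

$$\mathfrak p_Z(V)\ge c_0,\qquad\mathfrak p_Z(\bar\Theta_{\sqrt Z})\le C_0 \tag{23}$$

holds for infinitely many $Z$, each time on a set of $z_0$ whose measure is bounded below. Some $z_0$ lies in infinitely many of these sets. We take it as the origin and keep only the corresponding $Z$.

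Give $X$ the weak topology, in which it is compact and metrizable. Let $\mathsf PF(v)=\mathbb EF(u(1))$ for the solution with datum $v$. By Lemma 1, $\mathsf P$ preserves $C(X)$. Put $F^\sharp(v)=\int F(\alpha v)\,d\alpha$. The covariance of the equation gives $(\mathsf PF)^\sharp=\mathsf P(F^\sharp)$.

*The limit measure.* For a unit vector $\phi\in L^2$ let $\psi(v)=|(v,\phi)|^2$. Plancherel's theorem gives $\psi^\sharp(v)=\|v\|_2^2$. Every $F\in C_c(X\setminus\{0\})$ is dominated by a finite combination of such functions, so $F^\sharp$ is bounded. Hence the measures

$$\mathfrak m_Z(F)=\mathfrak p_Z(F^\sharp)$$

converge vaguely on $X\setminus\{0\}$, along a subsequence, to a $\mathbb G$-invariant Radon measure $\mathfrak m$.

For such an $F\ge0$, a telescoping sum gives $\mathfrak m_Z(\mathsf PF)=\mathfrak m_Z(F)+O(1/Z)$. Since $\mathsf PF$ is continuous and nonnegative,

$$\mathfrak m(\mathsf PF)\le\mathfrak m(F). \tag{24}$$

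This inequality between measures extends to all Borel $F\ge0$.

*The limit is not zero.* For a unit interval $I$, put $m_I=\int_I\rho$ and $E_I=\min_\xi\int_I|v_t-i\xi v|^2$. The identity (15) also holds with all integrals restricted to $I$. Over a partition of the line, it gives $\sum_Im_IE_I\lesssim\Theta_1(v)$. Since $\sup_I\rho\le m_I+2(m_IE_I)^{1/2}$,

$$\|v\|_4^4\lesssim(\max_Im_I)^{1/2}(1+\Theta_1(v))^{1/2}. \tag{25}$$

By (4), $\|T_rv\|_4^4$ is bounded in $L^2(\mathfrak p_Z\otimes e^{-|r|}dr)$. Together with (23), this yields $c,R>0$ with the following property. With $\mathfrak p_Z$-probability at least $c$, some $|r|\le R$ satisfies $\|T_rv\|_4^4\ge c$ and $\Theta_1(T_rv)\le R$. By (25), an element of $\mathbb G$ then maps $T_rv$ into a fixed set

$$\mathcal C=\{v\in X:\|v\|_{L^2(0,1)}\ge c',\ \|v\|_{H^1(0,1)}\le C'\}.$$

By Rellich's theorem, $\mathcal C$ is compact in $X\setminus\{0\}$. Let $\mathcal C'$ be the union of the sets $\alpha T_r\mathcal C$, for $|r|\le R$ and $\alpha$ in a compact neighborhood of the identity. This set is also compact in $X\setminus\{0\}$, and $\mathfrak m_Z(\mathcal C')$ is bounded below. Thus $\mathfrak m\ne0$.

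*Passage to a finite measure.* Fix one $\psi$ as above and put $\nu=\psi\mathfrak m$. For invariant lower semicontinuous $F\ge0$,

$$\nu(F)\le\liminf\mathfrak m_Z(F\psi)\le M\liminf\mathfrak p_Z(F).$$

So $\nu$ is finite, and $\nu(\bar\Theta_\delta)\le MC_0$ for all $\delta$. By monotone convergence, $\nu(\Theta_\infty)<\infty$.

The invariance of $\mathfrak m$ gives $\mathfrak m(F_1F_2^\sharp)=\mathfrak m(F_1^\sharp F_2)$ for nonnegative $F_1,F_2$. With $F_2=\psi/\|v\|_2^2$, this reads

$$\mathfrak m(F_1)=\nu\big(F_1^\sharp/\|v\|_2^2\big).$$

In particular $\nu\ne0$. If $F\ge0$ is invariant, conservation of energy gives $(\mathsf P(F\psi))^\sharp=\|v\|_2^2\,\mathsf PF$. By (24),

$$\nu(\mathsf PF)=\mathfrak m(\mathsf P(F\psi))\le\mathfrak m(F\psi)=\nu(F).$$

Restrict $\nu$ to a set $\{\|v\|_2^2\ge m\}$ of positive measure and normalize it. The last inequality persists because the energy is conserved. Draw $v$ from this law, and shift its frequency so that its momentum vanishes. Call the result $U(0)$. Then (15) gives $\mathbb E\|U_t(0)\|_2^2<\infty$. Since $\mathsf P$ preserves invariant functions, (22) follows by iteration. ∎

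**Proof of the theorem.** Suppose that (3) fails, and take $U$ from Lemma 7. Its momentum remains zero. Applying (22) to $\Theta_\infty(v)/\|v\|_2^2$ gives $\sup_n\mathbb E\|U_t(n)\|_2^2<\infty$.

For a field of zero momentum,

$$\|v\|_2^2\,\Pi(y;v)=\iint[a_\delta'(t-y)-a_\delta'(t'-y)]\,j(t)\rho(t')\,dt\,dt'.$$

If also $\|v\|_2^2\ge m$, the Cauchy–Schwarz inequality gives $|\mathcal J_\zeta(v)|\lesssim m^{-1/2}\|v_t\|_2\,\Omega_\delta(v)^{1/2}$, where

$$\Omega_\delta(v)=\int k(r)\iint\min\Big(1,\frac{|t-t'|^2}{\delta^2}\Big)|T_rv(t)|^2|T_rv(t')|^2\,dt\,dt'\,dr .$$

This functional is invariant and bounded, and it tends to zero pointwise as $\delta\to\infty$. By (22), $\sup_n\mathbb E\Omega_\delta(U(n))\to0$. Therefore, for each $\zeta_0$,

$$\mathbb E\,|\mathcal J_{\zeta_0+n}(U(n+1))|\to0\qquad(n\to\infty). \tag{26}$$

On the other hand, choose $c,R>0$ so that, with positive probability, both $K(U(0))\le R$ and $(|D|U(0),U(0))\ge2c$. Then choose $\zeta_0$ so large that $C(R+1)^3\zeta_0^{-1/125}\le c/2$, with $C$ from (17). By Lemma 6 the event

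$$\mathcal E=\{K(U(1))\le R+1,\ \mathcal J_{\zeta_0}(U(1))\ge c\}$$

has positive probability. The Markov property and Lemma 5 give

$$\mathbb E\big[1_{\mathcal E}\,\mathcal J_{\zeta_0+n}(U(n+1))\big]\ge\frac c2\,\mathbb P(\mathcal E)>0$$

for all $n$. This contradicts (26). ∎

We note three consequences.

First, the energy in any time slot of length $\tau$ is at most $\tau^{1/2}\|u\|_4^2$. By (3), the largest such energy tends to zero in mean as $z\to\infty$ along a set of density one. Since the position of the slot may depend on the realization, the decay is not an effect of timing or phase jitter.

Second, there are no statistically stationary pulses in $H^1$. Let $u_0\in H^1$ be random and independent of $W$, and let the law of $\|u(z)\|_4$ be periodic in $z$. By the theorem and dominated convergence, $\mathbb E\min(1,\|u\|_4^4)$ has mean zero over a period. Hence $u_0=0$ almost surely.

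Third, linear amplification cannot produce such a pulse. Add a term $i\beta(z)u$ to the right side of (1), with $\beta$ real, bounded and of the same period. If $\beta$ has nonzero mean, the energy grows or decays exponentially. If its mean is zero, the substitution $u=e^{\int\beta}v$ restores (1) with a new periodic $g$. An autosoliton sustained by linear gain, as in [1], therefore cannot be a stationary $H^1$ state of the whole field. This is consistent with the simulations in [1], where absorbing boundaries remove the radiation.

## 4. Conclusion

We have proved that white dispersion noise of any strength disperses every $H^1$ pulse, on average over the fiber length. The result holds for uniform fibers and for all periodic maps with nonzero mean dispersion, with or without balanced periodic gain and loss. The mechanism is that a large fluctuation gives a localized pulse outward momentum, and self-focusing cannot remove this momentum on average.

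The compactness argument gives no rate, so it neither proves nor refines the exponent $1/4$ found in [1,2] for a single soliton in weak noise. Almost sure decay, zero mean dispersion and nonlinear amplification are not covered.

## References

1. F. Kh. Abdullaev, D. V. Navotny, B. B. Baizakov, *Optical pulse propagation in fibers with random dispersion*, arXiv:nlin/0405017.
2. M. Chertkov, Y. Chung, A. Dyachenko, I. Gabitov, I. Kolokolov, V. Lebedev, Phys. Rev. E 67 (2003) 036615.
3. F. Kh. Abdullaev, B. B. Baizakov, Opt. Lett. 25 (2000) 93.
4. B. A. Malomed, A. Berntson, arXiv:nlin/0012040.
5. M. Chertkov, I. Gabitov, J. Moeser, *Pulse confinement in optical fibers with random dispersion*, arXiv:nlin/0011043.
6. A. de Bouard, A. Debussche, J. Funct. Anal. 259 (2010) 1300.
7. K. Chouk, M. Gubinelli, arXiv:1303.0822.
8. T. Robert, arXiv:2410.23038.
9. S. Dumont, O. Goubet, Y. Mammeri, Discrete Contin. Dyn. Syst. Ser. S 14 (2021) 2877.
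10. J. Murphy, J. Zheng, arXiv:2412.09762.
11. R. Fukuizumi, R. Killip, M. Vişan, arXiv:2612.26476.
12. Y. Martel, F. Merle, Arch. Ration. Mech. Anal. 157 (2001) 219.
13. J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Comm. Pure Appl. Math. 57 (2004) 987.
14. F. Planchon, L. Vega, Ann. Sci. Éc. Norm. Supér. 42 (2009) 261.
15. M. G. Crandall, H. Ishii, P.-L. Lions, Bull. Amer. Math. Soc. 27 (1992) 1.
16. C. Mukherjee, S. R. S. Varadhan, Ann. Probab. 44 (2016) 3934.
17. F. Linares, G. Ponce, *Introduction to Nonlinear Dispersive Equations*, 2nd ed., Springer, 2015.
18. A. N. Borodin, *Brownian local time*, Russian Math. Surveys 44:2 (1989) 1.
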